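\documentclass[twocolumn,aps]{revtex4}
\usepackage{amsmath,amssymb}

\def\beq{\begin{equation}} \def\eeq{\end{equation}}
\def\bea{\begin{eqnarray}} \def\eea{\end{eqnarray}}
\def\nn{\nonumber}

\begin{document}

\title{Absence of resonant decay at any energy in gauge theories with a smooth scalar potential}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a no go theorem for resonant tunneling from an arbitrary initial state, in theories of scalar and gauge fields with a smooth potential. The known theorems hold only at the energy of the homogeneous false vacuum. The present one concerns the same class of semiclassical paths, and it holds at every energy, in every topological sector and in any dimension. The obstruction is that a localized motion cannot be periodic in both real and imaginary time. It follows that solitons do not evade the no go theorem, and that the known exact example of resonant decay depends on the singularity of its logarithmic potential.
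\end{abstract}

\maketitle

\section{Introduction}

How fast a system moves through a landscape of metastable vacua depends on whether every barrier costs an exponential factor. In quantum mechanics it need not. A particle can cross two successive barriers with probability of order one, when the paths that oscillate between them interfere constructively. Tye proposed that such resonant tunneling may also operate in the landscape \cite{Tye}.

In field theory the oscillating particle is replaced by a classical solution that comes to rest, everywhere in space, at two different times. Copeland, Padilla and Saffin showed that a scalar field has no such solution at the energy of the homogeneous false vacuum \cite{CPS}. Cardella, Elitzur and Rabinovici extended this to gauge theories in any dimension \cite{CER}. Both proofs equate a positive integral to the energy of the initial state, so they give no obstruction when that energy is positive. Saffin, Padilla and Copeland used this opening to exhibit the resonant decay of an inhomogeneous state \cite{SPC}. Their exact example has a logarithmic potential, and a thin wall argument indicated that the effect is more general. It was then suggested in \cite{CER} that the solitons of a gauge theory could be natural initial states of this kind.

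The purpose of this paper is to close that opening. We show that \emph{for a smooth potential no resonant path exists, whatever the initial state}. No symmetry, mass gap, genericity or rate of fall-off is assumed. The result covers monopoles, vortices, strings and walls, as well as the contracting bubbles of \cite{SPC}.

The method has to differ from that of \cite{CPS,CER}, because at positive energy oscillating solutions can exist. The sine-Gordon breather is an example. We prove instead that an oscillating solution can never be attached to the Euclidean solution that should carry it through the next barrier. If it could, the field would have one real and one imaginary period. Far from the center of the motion it would be a doubly periodic function of complex time without poles, and hence constant. Unique continuation then makes it static everywhere.

Double periodicity is familiar in mechanics, and it enters complex time treatments of tunneling \cite{SK,Ode}. Chru\'sciel has constructed time-periodic waves by analytic continuation from elliptic problems, and comments there on doubly periodic functions \cite{Chrusciel}. The analytic tools that we use are standard, and are credited where they appear. To our knowledge the theorem obtained by combining them is new.

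The paper is arranged as follows. Section II describes the paths that resonance requires and states the theorem. Section III proves it, first for analytic and then for smooth potentials, and shows by examples why the main hypotheses are needed. Three auxiliary derivations are collected in the appendix.

\section{Resonant tunneling: From the vacuum to a general state}

A semiclassical path through a double barrier alternates between real and imaginary time. It crosses the first barrier in imaginary time, oscillates in the well, crosses the second barrier in imaginary time, and escapes. The pieces are joined at points where the momentum vanishes. Paths with different numbers of oscillations add coherently when the reduced action $S_L=\int p\,dq$ of one passage across the well obeys
\beq
S_L=\left(n+\tfrac12\right)\pi ,\qquad n=0,1,2,\dots \label{res}
\eeq
We set $\hbar=1$. Following \cite{CPS,CER,SPC}, which build on \cite{BBW}, we ask whether a field theory has paths of this form.

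We work in $1+d$ flat dimensions, $d\ge1$, with
\beq
\mathcal L=-\tfrac14\langle F_{\mu\nu},F^{\mu\nu}\rangle+\tfrac12D_\mu\varphi\cdot D^\mu\varphi-V(\varphi). \label{lag}
\eeq
The gauge group is compact and may be trivial. It acts orthogonally on $\varphi\in\mathbb R^N$, and $D_\mu=\partial_\mu+A_\mu$. The couplings are absorbed in the invariant product $\langle\,,\rangle$ on the Lie algebra. The potential is any gauge invariant $C^\infty$ function. For $u,v\in\mathbb R^N$ we define the Lie algebra element $u\wedge v=-v\wedge u$ by $\langle u\wedge v,X\rangle=(Xu)\cdot v$.

Let $\partial$ denote the derivative with respect to real time $t$ or Euclidean time $\tau$. In temporal gauge the configuration and its velocity are
\beq
q=(\varphi,A_j),\qquad w=\partial q=(\pi,E_j).
\eeq
The field equations read
\bea
\pm\partial^2\varphi&=&D_iD_i\varphi-V'(\varphi),\nn\\
\pm\partial^2A_j&=&D_iF_{ij}-\varphi\wedge D_j\varphi, \label{eom}\\
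0&=&D_jE_j+\varphi\wedge\pi , \label{gauss}
\eea
with the upper sign in real time and the lower sign in Euclidean time.

A \emph{turning surface} is a time slice on which $w=0$. A \emph{Lorentzian segment} $q_L$ is a real time solution on $[0,T]\times\mathbb R^d$, with $0<T<\infty$, whose two ends are turning surfaces. A \emph{Euclidean segment} $q_E$ is a Euclidean solution on $[0,\beta]\times\mathbb R^d$ whose two ends are turning surfaces. It is half of a periodic instanton \cite{KRT}. We also allow $\beta=\infty$, in which case only $\tau=0$ is required to be a turning surface. This describes half of a bounce \cite{Coleman}. The reduced actions are
\beq
S_L=\int_0^T\!dt\int d\vec x\,|w_L|^2,\quad
S_E=\int_0^\beta\!d\tau\int d\vec x\,|w_E|^2 .
\eeq
The first is the phase in (\ref{res}), and $e^{-S_E}$ is the barrier penetration factor.

We call a segment \emph{admissible} if the following two conditions hold.
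\begin{enumerate}
\item[(i)] The fields are smooth, and $\varphi$, $F_{\mu\nu}$ and each of their covariant derivatives are bounded on the segment.
\item[(ii)] Its reduced action is finite.
\end{enumerate}
The fields need not approach a vacuum at infinity, and their energy need not be finite.

\vspace{.2cm}
\noindent\textbf{Theorem.} \emph{Let an admissible Lorentzian segment and an admissible Euclidean segment share a turning surface,
\beq
q_L(0)=q_E(0)=q_0 . \label{join}
\eeq
Assume that $\beta<\infty$, or that $V$ is real analytic. Then both segments are static, and $S_L=S_E=0$.}
\vspace{.2cm}

A matching that holds only up to a gauge transformation can be brought to the form (\ref{join}) by a time independent one. By time reversal it does not matter which end of the Lorentzian segment is used.

Consider now a resonant decay through two or more barriers. Its last oscillation is a Lorentzian segment. This is followed by a Euclidean segment, which ends on the turning surface where the escaping motion begins, and so has $\beta<\infty$. The theorem gives $S_L=0$, in conflict with (\ref{res}). The initial state plays no part in this argument. Hence \emph{for a smooth potential there is no admissible resonant path from any initial state}.

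For an analytic potential, and so for every polynomial one, the path fails already at the first barrier. The bounce of a vacuum or of a soliton cannot end on an oscillating segment.

\section{Doubly periodic fields and the question of quantum interference}

A rough picture of the obstruction, which the proof does not use, is provided by one field of mass $m$. The $n$-th harmonic of $w_L$ either radiates or falls off at the rate $\sqrt{m^2-(\pi n/T)^2}<m$, as is well known for breathers \cite{Weinstein}. The $l$-th harmonic of $w_E$ falls off at the rate $\sqrt{m^2+(\pi l/\beta)^2}>m$. On the common turning surface the two accelerations are equal and opposite, so both tails should be absent. The argument below makes this conclusion exact without any asymptotic expansion.

\subsection{The velocity of a tunneling path}

On a turning surface all odd time derivatives of $q$ vanish. This follows by induction, since differentiating (\ref{eom}) an odd number of times leaves a lower odd derivative in every term on the right. We may therefore extend the segments by reflection. Then $q_L$ is a smooth even solution with period $2T$, and $q_E$ is a smooth even solution defined for all real $\tau$. If $\beta<\infty$, it has period $2\beta$.

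Differentiating (\ref{eom}) and using (\ref{gauss}) gives
\beq
\pm\partial^2w+H(q)w=0,\quad H(q)=-D_iD_i+\mathcal M(q). \label{vel}
\eeq
The matrix $\mathcal M(q)$ is computed in the appendix. It is the sum of $V''(\varphi)$ and a polynomial in $\varphi$, $D_i\varphi$ and $F_{ij}$. From (\ref{eom}) and (\ref{join}) we also have
\beq
w_L(0)=w_E(0)=0,\qquad \partial_tw_L(0)=-\partial_\tau w_E(0). \label{match}
\eeq
It is enough to prove that $w_E=0$. Indeed $w_L$ then solves the linear wave equation (\ref{vel}) with zero Cauchy data, and so it vanishes as well.

We shall need bounds that are uniform in space. Given a point $x_0$ and a time, make a time independent gauge transformation to the radial gauge at that time,
\beq
A_j(x)=\int_0^1\!d\lambda\,\lambda\,(x-x_0)_i\,F_{ij}\big(x_0+\lambda(x-x_0)\big). \label{radial}
\eeq
Combine (\ref{radial}) with $\partial A_j=E_j$, $\partial_i=D_i-A_i$ and condition (i). By induction on the order, all ordinary derivatives of $\varphi$ and $A_j$ are bounded on a space-time cylinder of fixed size around the chosen point. The bounds do not depend on the position of the cylinder.

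Let $B(x_0)$ be the unit ball around $x_0$, and let $\mathcal C$ be its product with a time interval of fixed length. For a function whose derivatives are all bounded, the Gagliardo--Nirenberg inequality \cite{Nirenberg} gives
\beq
\|w\|_{C^k(\mathcal C)}\le C_{k,\epsilon}\,\|w\|_{L^2(\mathcal C)}^{1-\epsilon} \label{GN}
\eeq
for every $k$ and every $0<\epsilon<1$. By (ii), the velocity and each of its covariant derivatives therefore tend to zero as $|x|\to\infty$, uniformly in time.

All wave equations below are solved in a truncated cone
\beq
K(x_0,\ell)=\{|t|\le\ell,\ |x-x_0|\le1+\ell-|t|\}.
\eeq
It contains $[-\ell,\ell]\times B(x_0)$, and it is determined by the Cauchy data on its slice $t=0$. The constants $C$ may change from line to line, but they never depend on $x_0$ or $\tau$.

\subsection{No resonant tunneling for an analytic potential}

Let $V$ be real analytic, and allow $\beta\le\infty$. Choose a closed ball in $\mathbb R^N$, centered at the origin, that contains all values of $\varphi$ on both segments. Then $V''$ extends holomorphically to a complex neighborhood of this ball. Extending the remaining terms as polynomials, we obtain an operator $H(Q)$ that depends holomorphically on a complex configuration $Q$.

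For each real $\tau$ consider the system
\beq
\partial_tQ=W,\qquad \partial_t^2W+H(Q)W=0, \label{cplx}
\eeq
with the following data at $t=0$:
\beq
Q=q_E(\tau),\quad W=-iw_E(\tau),\quad \partial_tW=-\partial_\tau w_E(\tau). \label{data}
\eeq
The Gauss law is not imposed on (\ref{cplx}).

We first show that the solution exists in $K(x_0,2T)$ when $|x_0|>R$, with $R$ independent of $\tau$. Work in the radial gauge for $q_E(\tau)$, and fix an integer $k>d/2+1$. The operator $H(Q)$ is $-\nabla^2$ plus first order terms, with coefficients depending on $Q$ and $\nabla Q$. The usual energy method \cite{Sogge} thus gives local existence, uniqueness and smooth dependence on the data for
\[
(Q,W,\partial_tW)\in H^k\times H^k\times H^{k-1}
\]
on the slices of the cone. A smooth solution continues as long as these norms remain bounded and the scalar field remains inside the domain of $V''$.

Put $\mathcal N(t)=\|W\|_{H^k}+\|\partial_tW\|_{H^{k-1}}$. Choose $\eta>0$ so small that the scalar field stays well inside this domain when $\|Q(t)-Q(0)\|_{H^k}\le\eta$. The equation for $W$ is linear and homogeneous in $W$. While the last inequality holds, the energy estimate therefore gives
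\beq
\mathcal N(t)\le C\mathcal N(0),\quad \|Q(t)-Q(0)\|_{H^k}\le 2TC\,\mathcal N(0).
\eeq
By (\ref{GN}), $\mathcal N(0)\to0$ as $|x_0|\to\infty$, uniformly in $\tau$. For large $|x_0|$ the second bound is below $\eta/2$. By continuity the solution then exists in the whole cone, and
\beq
|W(t,\tau,x_0)|\le C,\qquad |t|\le2T,\quad\tau\in\mathbb R . \label{bound}
\eeq
The system is covariant under real time independent gauge transformations, and they preserve $|W|$. We can thus return to the original gauge, where the solution depends smoothly on $\tau$.

Next let
\beq
(Z_Q,Z_W)=(\partial_t+i\partial_\tau)(Q,W).
\eeq
Since $H$ is holomorphic, this pair solves the linearization of (\ref{cplx}). At $t=0$, eq.~(\ref{data}) gives $Z_Q=Z_W=0$, and the Euclidean form of (\ref{vel}) gives
\beq
\partial_tZ_W=i\left[-\partial_\tau^2+H(q_E)\right]w_E=0 .
\eeq
By uniqueness the pair vanishes throughout the cone. Hence $W(t,\tau,x_0)$ is a holomorphic function of $\zeta=t+i\tau$ in the strip $|t|<2T$.

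At $\tau=0$, eq.~(\ref{match}) shows that (\ref{data}) are the data of $(q_L,w_L)$, which also solves (\ref{cplx}). So $W=w_L$ on the real axis, and
\beq
W(\zeta+T)=W(\zeta-T) \label{per}
\eeq
for real $\zeta$ with $|\zeta|<T$. By the identity theorem (\ref{per}) holds whenever $|{\rm Re}\,\zeta|<T$. Thus $W$ extends to an entire function with period $2T$, and it is bounded by (\ref{bound}). Liouville's theorem gives $W=W(0)=0$. In particular $w_E(\tau,x_0)=0$ for all $\tau$ and all $|x_0|>R$.

Finally, (\ref{vel}) implies that locally
\[
|(\partial_\tau^2+\nabla^2)w_E|\le C(|w_E|+|\nabla w_E|).
\]
A smooth vector valued function on a connected domain that obeys such an inequality, and vanishes on an open subset, vanishes identically \cite{Aronszajn}. Therefore $w_E=0$, which proves the theorem for analytic $V$.

\subsection{No resonant tunneling for a smooth potential}

Now let $V$ be only $C^\infty$, and let $\beta<\infty$. The nonlinear equation can no longer be complexified. We use instead the linear equation whose operator $H_0=H(q_0)$ is frozen on the turning surface. The error is quadratic in the velocity, and this will force a very fast decay at infinity. In this subsection $D_i$ is the covariant derivative of $q_0$.

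Define
\bea
\mu(r)&=&\sup_{|x|\ge r}\Big(\|w_L\|_{L^2([-T,T]\times B(x))}\nn\\
&&\qquad\ +\|w_E\|_{L^2([-\beta,\beta]\times B(x))}\Big).
\eea
This function is non-increasing, and it tends to zero by (ii). By (\ref{GN}), on both segments and at all times,
\beq
|w|+|Dw|+|\partial w|\le M:=C_\epsilon\,\mu(r)^{1-\epsilon}\quad {\rm for}\ |x|\ge r. \label{M}
\eeq
We take $r$ so large that $M\le1$, and we will choose $\epsilon$ below.

The difference $q-q_0$ is the integral of $w$ over a bounded time interval. So both it and its derivative $D(q-q_0)$ are $O(M)$ for $|x|\ge r$. Write $\alpha_i=A_i-A_i(0)$. Then
\bea
f&:=&\big(H_0-H(q)\big)w\nn\\
&=&2\alpha_iD_iw+(D_i\alpha_i)w+\alpha_i\alpha_iw\nn\\
&&+\big(\mathcal M(q_0)-\mathcal M(q)\big)w . \label{f}
\eea
The matrix $V''$ is Lipschitz on bounded sets. Hence, on both segments,
\beq
(\pm\partial^2+H_0)w=f,\qquad |f|\le CM^2\quad{\rm for}\ |x|\ge r. \label{frozen}
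\eeq

Set $L=4T+1$ and take $|x_0|\ge r+L$, so that $K(x_0,4T)$ lies in the region $|x|\ge r$. Let $\|\cdot\|_B$ be the norm of $L^2(B(x_0))$. If $(\partial_t^2+H_0)u=g$ in this cone, then for $|t|\le4T$
\beq
\|u(t)\|_B\le C\sup_{t=0}\big(|u|+|Du|+|\partial_tu|\big)+C\sup|g|, \label{energy}
\eeq
with both suprema taken within the cone. This is Gronwall's inequality for the energy density $|\partial_tu|^2+|Du|^2+|u|^2$. The constant is uniform because $\mathcal M(q_0)$ is bounded.

For each $\tau$ let $W(t,\tau)$ solve $(\partial_t^2+H_0)W=0$, with $W=-iw_E(\tau)$ and $\partial_tW=-\partial_\tau w_E(\tau)$ at $t=0$. It is smooth, and it has period $2\beta$ in $\tau$. We apply (\ref{energy}) three times. First, (\ref{M}) gives
\beq
\|W(t,\tau)\|_B\le CM. \label{a1}
\eeq
Second, $Z=(\partial_t+i\partial_\tau)W$ solves the same homogeneous equation, with $Z=0$ and $\partial_tZ=if_E$ at $t=0$. So
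\beq
\|(\partial_t+i\partial_\tau)W(t,\tau)\|_B\le CM^2. \label{a2}
\eeq
Third, $w_L(t)-W(t,0)$ has source $f_L$, and it has zero data by (\ref{match}). So
\beq
\|w_L(t)-W(t,0)\|_B\le CM^2. \label{a3}
\eeq
Thus $W$ is holomorphic and doubly periodic up to errors of order $M^2$. The following approximate form of Liouville's theorem is proved in the appendix.

\vspace{.2cm}
\noindent\textbf{Lemma.} \emph{There are constants $C$ and $0<\theta<1$, depending only on $T$ and $\beta$, with the following property. Let $h(t,\tau)$ be a smooth complex function on $|t|\le4T$, with period $2\beta$ in $\tau$. Suppose that $0<\delta\le M$, $|h|\le M$, $|(\partial_t+i\partial_\tau)h|\le\delta$, and
\[
|h(t+T,0)-h(t-T,0)|\le\delta\quad\text{for }|t|\le3T .
\]
Then $|h(t,\tau)-h(0,0)|\le C\delta^\theta M^{1-\theta}$ for $|t|\le T$.}
\vspace{.2cm}

We may assume $M>0$, since otherwise (\ref{rec}) below is trivial. Let $h$ be the scalar product of $W$ with any unit vector of $L^2(B(x_0))$. By (\ref{a1})--(\ref{a3}) and the periodicity of $w_L$, the lemma applies with the bounds $CM$ and $\delta=CM^2$. Since $W(0,0)=0$, we obtain
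\beq
\|W(t,\tau)\|_B\le CM^{1+\theta},\qquad|t|\le T .
\eeq
At $t=0$ this bounds $w_E$. At $\tau=0$, together with (\ref{a3}), it bounds $w_L$. Choose $\epsilon$ so that $p=(1-\epsilon)(1+\theta)>1$. Taking the supremum over $x_0$, we find for all large $r$
\beq
\mu(r+L)\le C\mu(r)^p . \label{rec}
\eeq
The function $\nu=C^{1/(p-1)}\mu$ then obeys $\nu(r+L)\le\nu(r)^p$. Starting from a radius $r_0$ with $\nu(r_0)\le e^{-1}$, we get
\beq
\nu(r_0+nL)\le\exp(-p^n). \label{dexp}
\eeq
The velocity therefore decays faster than every Gaussian. By (\ref{GN}), so do all its covariant derivatives.

It remains to pass from the far region to the whole space. Let $P=-\partial_\tau^2-D_iD_i$, and let $\|\cdot\|_\gamma$ be the $L^2$ norm over $[-\beta,\beta]\times\mathbb R^d$ with measure $e^{\gamma|x|^2}d\tau\,d\vec x$. In the appendix we show that a periodic function with the decay just established satisfies
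\beq
\|Pw\|_\gamma^2\ge\frac\gamma2\left(\|w\|_\gamma^2+\|Dw\|_\gamma^2\right) \label{carl}
\eeq
for all large $\gamma$. On the other hand $\alpha$, $D\alpha$ and $\mathcal M$ are bounded everywhere by (i). So (\ref{vel}) and (\ref{f}) give
\[
|Pw_E|\le C(|w_E|+|Dw_E|)
\]
throughout space, with $C$ independent of $\gamma$. For large $\gamma$ this is compatible with (\ref{carl}) only if $w_E=0$. The proof of the theorem is complete.

Both proofs use the turning surface $t=T$ only at large $|x|$. The conclusion is therefore unchanged if $w_L(T,x)$ is assumed to vanish merely outside some ball. After leaving a periodic instanton, not even the tail of the field can come to rest again.

\subsection{Where resonance survives}

The exact example of \cite{SPC} has
\beq
V=\tfrac12\varphi^2\left(1-\ln\varphi^2\right).
\eeq
The substitution $\varphi=X\,e^{-|x|^2/2}$, with $X$ a function of time, reduces the field equation to
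\beq
\pm\partial^2X=X\left(\ln X^2-d\right).
\eeq
This describes a particle in a well between two barriers. Its oscillating and tunneling solutions share turning points and have finite reduced actions. The potential is $C^1$, and it is analytic except at $\varphi=0$, where $V''$ diverges. So the smoothness of $V$ cannot be dropped from the theorem. Conversely, if this potential is smoothed in an arbitrarily small neighborhood of $\varphi=0$, no admissible resonant path remains. The thin wall paths of \cite{SPC} likewise cannot be promoted to admissible solutions of a smooth theory.

The localization expressed by (ii) is needed too. Homogeneous fields obey the equations of mechanics, and so they form resonant paths in a smooth double barrier potential. On $\mathbb R^d$ their reduced actions are infinite. On a torus they are finite, so the theorem does not extend to compact space.

Finally, consider the sine-Gordon breather
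\beq
\varphi=4\arctan\frac{\kappa\cos\omega t}{\omega\cosh\kappa x},\qquad\kappa^2+\omega^2=1 .
\eeq
It is an admissible Lorentzian segment with $T=\pi/\omega$. Its Euclidean continuation is obtained by replacing $\cos\omega t$ with $\cosh\omega\tau$. This describes a kink and an antikink that separate forever. It satisfies (i), but it has no second turning surface and $S_E=\infty$, as the theorem requires.

\section{Conclusions}

We asked whether positive energy or nontrivial topology allows a state to decay resonantly in a theory of scalar and gauge fields. For smooth potentials the answer is no. This removes the restriction to the homogeneous false vacuum in \cite{CPS,CER}, and it answers in the negative the question about solitonic initial states raised in \cite{CER}. At zero energy those papers exclude the oscillating solution itself. At general energy that is impossible, and what fails is the junction between the oscillating and the tunneling solutions.

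Like the earlier theorems, this one concerns exact solutions built from real Lorentzian and real Euclidean pieces in flat space. It does not address the functional Schr\"odinger ansatz of Tye and Wohns \cite{TW}, which follows \cite{SSS} and does not adopt the assumptions of \cite{CPS}. Nor does it exclude an enhancement due to long lived oscillons that radiate, or to complex saddles and sourced saddles such as those studied in \cite{Ode,JKMN}. The theorem shows that any resonant enhancement in a smooth theory must come from paths outside the real alternating class. We have not treated gravity, or the case of a non-analytic potential with $\beta=\infty$. The latter is not needed for the conclusion about decay.

\section{Appendix: Auxiliary derivations}

\subsection{The equation for the velocity}

We have $\partial(D_i\varphi)=D_i\pi+E_i\varphi$ and $\partial F_{ij}=D_iE_j-D_jE_i$. Writing $D^2=D_iD_i$ and using the Gauss law (\ref{gauss}), we find
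\bea
\partial(D^2\varphi)&=&D^2\pi+2E_iD_i\varphi-(\varphi\wedge\pi)\varphi,\nn\\
\partial(D_iF_{ij})&=&D^2E_j+2[E_i,F_{ij}]+D_j(\varphi\wedge\pi),\nn\\
\partial(\varphi\wedge D_j\varphi)&=&\pi\wedge D_j\varphi+\varphi\wedge D_j\pi+\varphi\wedge(E_j\varphi).\nn
\eea
The second line uses $D_iD_jE_i=D_jD_iE_i+[F_{ij},E_i]$. In the derivative of (\ref{eom}) the two terms $\varphi\wedge D_j\pi$ cancel. This leaves (\ref{vel}), with
\bea
(\mathcal Mw)_\pi&=&V''(\varphi)\pi+(\varphi\wedge\pi)\varphi-2E_iD_i\varphi,\nn\\
(\mathcal Mw)_{E_j}&=&\varphi\wedge(E_j\varphi)-2[E_i,F_{ij}]-2D_j\varphi\wedge\pi .\nn
\eea
Thus $H(q)$ is the familiar fluctuation operator in background gauge.

\subsection{The approximate Liouville theorem}

Let $\zeta=t+i\tau$ and $\bar\partial=\frac12(\partial_t+i\partial_\tau)$. On the cylinder $\zeta\sim\zeta+2i\beta$, the operator $\bar\partial$ has the locally integrable fundamental solution $(2\beta)^{-1}\coth(\pi\zeta/2\beta)$. Convolve it with the restriction of $\bar\partial h$ to $|t|\le4T$. The result is a continuous function $u$, with $|u|\le C\delta$ for $|t|\le4T$. The difference $g=h-u$ is holomorphic for $|t|<4T$, and $|g|\le CM$.

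The function
\beq
\Delta(\zeta)=g(\zeta+T)-g(\zeta-T)
\eeq
is holomorphic for $|t|<3T$. It is bounded by $CM$ there, and by $C\delta$ on the real axis. We use the two constants theorem \cite{Ransford}. It states that a holomorphic function bounded by $M_1$ in a rectangle, and by $M_0\le M_1$ on one side, is bounded by $M_0^\omega M_1^{1-\omega}$, where $\omega$ is the harmonic measure of that side. Apply it to the two rectangles $|t|<3T$, $0<\pm\tau<2\beta$. On the set $|t|\le T$, $|\tau|\le\beta$, the harmonic measure of the real side is at least some $\theta>0$. Hence
\beq
|\Delta|\le\eta:=C\delta^\theta M^{1-\theta}\qquad{\rm for}\ |t|\le T .
\eeq

Now expand $g=\sum_nc_ne^{\pi n\zeta/\beta}$, so that
\beq
\Delta=\sum_n2c_n\sinh(\pi nT/\beta)\,e^{\pi n\zeta/\beta}.
\eeq
Cauchy's estimate on the circles $t=\pm T$ gives, for $n\ne0$,
\beq
|c_n|\,e^{\pi|n|T/\beta}\le\frac{\eta}{2\sinh(\pi|n|T/\beta)} .
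\eeq
The right side is summable, so $|g-c_0|\le C\eta$ for $|t|\le T$. Since $|h-g|\le C\delta\le C\eta$, the lemma follows.

\subsection{The weighted estimate}

Inequality (\ref{carl}) is the classical Carleman estimate with a quadratic weight \cite{Hormander}. We include the derivation because of the gauge field. Here $D_i$ is time independent, and its curvature $F_{ij}$ is bounded. Norms and scalar products without a subscript are unweighted, and they are taken over one period and all of space.

Put $u=e^{\gamma|x|^2/2}w$. Then $e^{\gamma|x|^2/2}Pw=(\mathcal S+\mathcal A)u$, where
\beq
\mathcal S=-\partial_\tau^2-D^2-\gamma^2|x|^2,\quad
\mathcal A=\gamma(2x_jD_j+d).
\eeq
The decay of $w$ and its periodicity justify all integrations by parts. The operator $\mathcal A$ is antisymmetric and commutes with $\partial_\tau$. We obtain
\bea
\langle-\partial_\tau^2u,\mathcal Au\rangle&=&0,\nn\\
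\langle-D^2u,\mathcal Au\rangle&=&2\gamma\|Du\|^2+2\gamma\langle D_iu,x_jF_{ij}u\rangle,\nn\\
\langle-|x|^2u,\mathcal Au\rangle&=&2\gamma\|xu\|^2 .\nn
\eea
Let $Y=\|Du\|^2+\gamma^2\|xu\|^2$. Since $F_{ij}$ is bounded, for large $\gamma$ we have
\bea
\|Pw\|_\gamma^2&\ge&2\langle\mathcal Su,\mathcal Au\rangle\nn\\
&\ge&4\gamma Y-C\gamma\|Du\|\,\|xu\|\ \ge\ 2\gamma Y. \label{Y}
\eea
Moreover,
\bea
\|Dw\|_\gamma^2&=&\|Du-\gamma xu\|^2\le2Y,\nn\\
d\,\|w\|_\gamma^2&=&-2\langle x_ju,D_ju\rangle\le Y/\gamma .\nn
\eea
For $\gamma\ge1$ the sum $\|w\|_\gamma^2+\|Dw\|_\gamma^2$ is thus at most $3Y$. Together with (\ref{Y}), this proves (\ref{carl}).

\end{document}
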